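# Scaling law of the recurrence time entropy in Hamiltonian flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** In numerical experiments the recurrence time entropy (RTE) separates regular, sticky and chaotic orbits of Hamiltonian flows, but its values must be calibrated for each system. We prove the law that governs these values at small recurrence threshold $\varepsilon$. For Liouville-almost every orbit whose $D$ nontrivial Lyapunov exponents are all nonzero, the RTE of a long sequence of crossings of a $D$-dimensional section is $(D+o(1))\log(1/\varepsilon)$. For two degrees of freedom this covers almost every chaotic orbit. Nothing is assumed about mixing or trapping times. The law extends to sequences of length of order $\varepsilon^{-D}$, an exponent that cannot be lowered, as a mixture rule that accounts for the intermediate values of sticky orbits. A first-return version of the RTE needs no correction for stickiness and is at least $(2k-o(1))\log(1/\varepsilon)$ on almost every orbit with $2k$ nonzero exponents. This bound is sharp, and it gives an asymptotic chaos criterion that is the same for all systems and dimensions.

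## I. Introduction

The phase space of a typical Hamiltonian system is shared between invariant tori and chaotic orbits [1]. The chaotic orbits stick to the neighborhoods of the tori for long times [2, 3]. As a result, correlations decay slowly, and a finite piece of a chaotic orbit may be hard to tell from a regular one.

Recurrence plots [4, 5] approach this problem through the time series alone, and they have been used to recognize sticky motion [6]. The recurrence time entropy (RTE) is the Shannon entropy of the times that an orbit needs to come back within a distance $\varepsilon$ of a state. It was introduced by Little *et al.* [7], related to the Kolmogorov–Sinai entropy by Baptista *et al.* [8], and applied to stickiness in area-preserving maps in Ref. [9]. Recently, Sales *et al.* [10] showed numerically that it also works on Poincaré sections of flows with two and three degrees of freedom. They found low values on tori, high values in the chaotic sea and intermediate values in sticky layers. Their detection threshold, $\mathrm{RTE}=2.5$, is empirical, and they point out that it does not transfer to other systems.

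Existing theory mostly concerns the size of recurrence times. Kac's lemma [11] fixes their mean, and so bounds their entropy from above. Their growth as $\varepsilon\to0$ has been related to the dimension for hyperbolic sets and rapidly mixing systems [12, 13]. Exponential laws for rescaled return times are known for systems with a tower structure and a rate of mixing [14, 15], and Ref. [8] obtains a logarithmic growth of the entropy by substituting such a law into its definition. This does not settle the question for a mixed phase space. No rate of mixing is available there in general. Moreover, a limit law for rescaled times allows the times themselves to lie in a very sparse set, of small entropy. Finally, the RTE is computed from one finite orbit, with all neighborhoods pooled together.

In this work, we supply the missing lower bound. We show that an orbit with $2k$ nonzero Lyapunov exponents needs at least $\varepsilon^{-2k+o(1)}$ different recurrence times to account for any fixed fraction of its points. If fewer were enough, the orbit could be described with less information than Pesin's entropy formula permits. Using recurrence times to compress a sequence is an idea of Willems [16] and of Ornstein and Weiss [17]. We combine it with the covering argument of Ruelle [18], run at a resolution that varies exponentially in time. Related changes of scale appear in the dimension theory of Refs. [19, 20]. To our knowledge, the resulting law for the RTE has not been proved before.

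Section II describes the setting. Section III defines the entropies and bounds them from above. Section IV states the scaling law and derives it from the bound on the number of recurrence times, which is proved in Sec. V. Section VI treats regular and partially chaotic motion, and Sec. VII concludes. Appendix A rules out very short returns.

## II. The Hamiltonian flow and its surface of section

Let $\varphi^u$ be the flow of a smooth Hamiltonian on a compact regular component $M$ of an energy surface, with $\dim M=D+1$. We fix a Riemannian distance on $M$ and a constant $\kappa\ge1$ such that the speed of the flow is at most $\kappa$ and $\varphi^u$ is $e^{\kappa|u|}$-Lipschitz.

The surface of section $\Sigma\subset M$ is an embedded hypersurface transverse to the flow. We identify it, through smooth coordinates, with a bounded open subset of $\mathbb R^D$ on which the Liouville flux has bounded density. It need not be closed, and the return map may be discontinuous. An example is the section $x=0$, $p_x>0$ of the Hénon–Heiles system at $0<E<1/6$, with coordinates $(y,p_y)$.

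The orbit of $z\in M$ crosses $\Sigma$ at times $0\le t_1<t_2<\cdots$, at the points $x_j=\varphi^{t_j}z$. "Almost every orbit" means Liouville-almost every $z$ whose orbit crosses $\Sigma$. Such an orbit is typical for an ergodic component $\mu$ of the Liouville measure. It makes $\nu\in(0,\infty)$ crossings per unit time, and these are distributed according to a probability $\mu_\Sigma$ that is ergodic for the return map.

The nonzero Lyapunov exponents form $k$ pairs $\pm\lambda_1,\dots,\pm\lambda_k$, with $2k\le D$. We call the orbit *chaotic* if $k\ge1$, and we put

$$h=\lambda_1+\dots+\lambda_k,\qquad a=\min_i\lambda_i>0 .$$

Besides the ergodic theorems of Birkhoff and Oseledets, we use four published results.

**(F1)** For almost every component $\mu$, the Kolmogorov–Sinai entropy per unit time equals $h$. This is Pesin's formula [21], which passes to the components by Ruelle's inequality [18].

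**(F2)** Almost every orbit with $2k=D$ belongs to an ergodic component of positive volume [21].

**(F3)** Let $B_U(z,\delta)$ be the set of points whose orbit stays within $\delta$ of that of $z$ during $[0,U]$. For every $\gamma>0$, every sufficiently small $\delta$ and $\mu$-almost every $z$,

$$e^{-(h+\gamma)U}\le\mu\big(B_U(z,\delta)\big)\le e^{-(h-\gamma)U}\quad\text{for all large }U. \tag{1}$$

This is the Brin–Katok formula [22] combined with (F1). The choice of $\delta$ does not depend on $z$, because the decay rates at fixed $\delta$ are monotone along orbits and hence almost everywhere constant.

**(F4)** The map $\varphi^\Delta$ is ergodic for $\mu$ for all but countably many $\Delta$ [23].

## III. Recurrence plots and recurrence time entropy

Given $x_1,\dots,x_N$, set $R_{ij}=1$ if $\|x_i-x_j\|\le\varepsilon$ in the maximum norm, and $R_{ij}=0$ otherwise. The recurrence rate is $\mathrm{RR}=N^{-2}\sum R_{ij}$. Throughout,

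$$L=\log(1/\varepsilon).$$

A *white line* of length $\ell\ge1$ in column $i$, with *foot* $j$, is a pattern

$$R_{ij}=R_{i,j+\ell+1}=1,\qquad R_{i,j+1}=\dots=R_{i,j+\ell}=0 .$$

Lines cut by the border are thus excluded. Let $W$ be the number of white lines and $p(\ell)$ the fraction of them with length $\ell$. As in Ref. [10],

$$\mathrm{RTE}=-\sum_\ell p(\ell)\log p(\ell).$$

We also consider the first returns $\tau_j=\min\{n\ge1: j+n\le N,\ R_{j,j+n}=1\}$. We write $N_1$ for the number of indices that have one, and $\mathrm{RTE}_1$ for the entropy of their histogram. Apart from normalization and the treatment of $\tau_j=1$, this is the quantity of Ref. [7].

The RTE gives more weight to points with many neighbors. To measure this effect, let $w_j$ be the number of white lines with foot $j$, and fix $K\ge1$. We call a line *crowded* if its foot satisfies $w_j>KW/N$, that is, if it carries more than $K$ times the average number of lines. We denote by $\theta$ the fraction of lines that are not crowded. The entropies of the lengths of the uncrowded and crowded lines are $\mathrm{RTE}_{\rm u}$ and $\mathrm{RTE}_{\rm c}$, an empty family having entropy zero. All these quantities can be read from the plot. The standard bounds for the entropy of a mixture give

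$$0\le \mathrm{RTE}-\theta\,\mathrm{RTE}_{\rm u}-(1-\theta)\,\mathrm{RTE}_{\rm c}\le\log2 . \tag{2}$$

Our upper bounds are finite versions of Kac's lemma. They use the fact that a distribution on the positive integers with mean $\bar n$ satisfies

$$\text{entropy}\le1+\log\bar n, \tag{3}$$

the maximum being attained by the geometric law. We allow for a quasiperiodic part of the motion, which will be needed in Sec. VI.

**Proposition 1.** *Suppose that the crossings lie in a set $X$ with a Lipschitz map $\pi:X\to\mathbb G=\mathbb T^d\times\mathbb Z_p$ such that $\pi(x_{j+1})=\pi(x_j)+\alpha$, where $\alpha\ne0$. Suppose that, for small $\varepsilon$, the preimage of each set of diameter at most $\varepsilon$ can be split into at most $A\varepsilon^{-f}$ sets of diameter at most $\varepsilon$. Then there are $c,C>0$ such that, for small $\varepsilon$ and all $N\ge C\varepsilon^{-(d+f)}$,*

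$$N_1\ge N/2,\qquad W\ge cN^2\varepsilon^{d+f},\qquad \max\{\mathrm{RTE},\mathrm{RTE}_1\}\le fL+C. \tag{4}$$

*For almost every chaotic orbit, with no further assumption, (4) holds with $d=0$ and $f=D$.*

*Proof.* For the last assertion we take $X=\Sigma$ and the trivial group $\mathbb G$, and we treat both cases together. Divide $\mathbb G$ into $O(\varepsilon^{-d})$ grid boxes $Q$ of diameter at most $\varepsilon$. Divide each $\pi^{-1}(Q)$ into at most $A\varepsilon^{-f}$ *cells* of diameter at most $\varepsilon$. The number of cells is $\mathcal N=O(\varepsilon^{-(d+f)})$, and we take $N\ge8\mathcal N$. Only the last visit to a cell can lack a return, so $N_1\ge N/2$.

Call $j$ *moving* if $\|x_{j+1}-x_j\|>2\varepsilon$. If $\alpha\neq0$, every index is moving for small $\varepsilon$. A typical chaotic orbit is not periodic, so by the ergodic theorem at least half of the indices $j\le N$ are moving for small $\varepsilon$ and large $N$. In both cases, at least half of the $m_Q$ indices $j\le N$ with $\pi(x_j)\in Q$ are moving.

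Let $n_{\mathcal C}$ be the number of moving indices in the cell $\mathcal C$. If $i$ and $j$ are two of them, then $j$ is the foot of a white line in column $i$, unless it is the last recurrent point of that column. Hence $W\ge\sum n_{\mathcal C}^2-N$. By the Cauchy–Schwarz inequality,

$$\sum n_{\mathcal C}^2\ge\frac{N^2}{4\mathcal N}\ge2N,\qquad \sum n_{\mathcal C}^2\ge\frac{\varepsilon^f}{4A}\sum m_Q^2 .$$

Therefore $W\ge\frac12\sum n_{\mathcal C}^2$. This proves the bound on $W$ and shows that $\sum m_Q^2=O(\varepsilon^{-f}W)$.

Let $c_\pi$ be a Lipschitz constant of $\pi$, and let $\mathcal B=\{n\ge1:|n\alpha|\le2c_\pi\varepsilon\}$. Every $\tau_j$ belongs to $\mathcal B$, and so does $\ell+1$ for every white line. Replacing these numbers by their ranks in $\mathcal B$ does not change the entropies. Say that $s$ is *near* $i$ if $|\pi(x_s)-\pi(x_i)|\le3c_\pi\varepsilon$. If $R_{ij}=1$ and $n\in\mathcal B$, then $j+n$ is near $i$. So the rank of $n$ is at most the number of $s\in(j,j+n]$ that are near $i$.

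The intervals $(j,j+\ell+1]$ of the white lines in one column are disjoint. The sum of the ranks over all lines is therefore at most the number of near pairs $(i,s)$, which is $O(\sum m_Q^2)=O(\varepsilon^{-f}W)$.

Likewise, the intervals $(j,j+\tau_j]$ with $x_j$ in one cell are disjoint. The sum of their ranks is at most the number of $s\le N$ near a fixed visit $i$ to that cell. Each $s$ is counted for $O(\varepsilon^{-f})$ cells, so the total is $O(\varepsilon^{-f}N_1)$.

In both cases the mean rank is $O(\varepsilon^{-f})$, and (3) completes the proof. ∎

In particular, the growth of the RTE with $N$, which is still visible at $N=10^4$ in the appendix of Ref. [10], cannot go beyond $DL+O(1)$.

## IV. Characterization of chaotic and sticky dynamics

Our main result is the following. The constants and error terms may depend on the orbit and on $K$, but not on $N$.

**Theorem 1.** *For almost every chaotic orbit there is a constant $C$ such that, for each $K\ge 1$, statements (a)–(c) hold as $\varepsilon\to0$, uniformly in $N\ge C\varepsilon^{-D}$.*

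*(a) The first-return entropy satisfies*

$$(2k-o(1))L\le\mathrm{RTE}_1\le DL+O(1).$$

*(b) The recurrence time entropy satisfies*

$$(2k\theta-o(1))L\le\mathrm{RTE}\le DL+O(1).$$

*(c) If $2k=D$, then $\mathrm{RTE}_1=(D+o(1))L$ and*

$$\mathrm{RTE}=\theta DL+(1-\theta)\,\mathrm{RTE}_{\rm c}+o(L). \tag{5}$$

*(d) If the ergodic component of the orbit has positive volume and $K$ is large enough, then $\theta=1$ for each small $\varepsilon$ and all $N\ge N_0(\varepsilon)$. In particular, for almost every orbit with $2k=D$, and uniformly in $N\ge N_0(\varepsilon)$,*

$$\mathrm{RTE}=(D+o(1))\log\frac1\varepsilon=(1+o(1))\log\frac1{\mathrm{RR}}. \tag{6}$$

With two degrees of freedom, $D=2$, so (5) and (6) hold for almost every orbit with a positive Lyapunov exponent.

The theorem rests on a statement about the diversity of recurrence times. Note that the set $\Lambda$ below may be chosen after the orbit has been observed.

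**Theorem 2.** *For almost every chaotic orbit and all $\beta>0$ and $0<\eta<2k$, there is $\varepsilon_0>0$ with the following property. For every $\varepsilon<\varepsilon_0$, every $N$, and every set $\Lambda$ of at most $\varepsilon^{-(2k-\eta)}$ positive integers,*

$$\#\big\{j:\ \|x_j-x_{j+n}\|\le2\varepsilon\ \text{ for some }n\in\Lambda\text{ with }j+n\le N\big\}<\beta N. \tag{7}$$

*Proof of Theorem 1.* The upper bounds in (a) and (b) are in Proposition 1. Fix small $\beta$ and $\eta$, and let $\varepsilon<\varepsilon_0$.

For (a), let $\Lambda$ consist of the values of $\tau_j$ whose relative frequency exceeds $\varepsilon^{2k-\eta}$. There are at most $\varepsilon^{-(2k-\eta)}$ of them. By (7) and $N_1\ge N/2$, their total frequency is at most $2\beta$. Every other value has $\log(1/\text{frequency})\ge(2k-\eta)L$. Hence $\mathrm{RTE}_1\ge(1-2\beta)(2k-\eta)L$.

For (b), let $\Lambda$ consist of the numbers $\ell+1$ for which $\ell$ has relative frequency above $\varepsilon^{2k-\eta}$ among the uncrowded lines. A line with foot $j$ and length $\ell$ satisfies $\|x_j-x_{j+\ell+1}\|\le2\varepsilon$. By (7), the uncrowded lines with $\ell+1\in\Lambda$ have fewer than $\beta N$ different feet. Each of these feet carries at most $KW/N$ lines, so there are at most $\beta KW$ such lines. It follows that

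$$\theta\,\mathrm{RTE}_{\rm u}\ge(\theta-\beta K)(2k-\eta)L. \tag{8}$$

Since $\beta$ and $\eta$ are arbitrary, (2) gives (b).

For (c), white lines do not overlap, so the uncrowded ones have mean length at most $N^2/(\theta W)$. By (3) and (4),

$$\theta\,\mathrm{RTE}_{\rm u}\le\theta DL+\theta\log(1/\theta)+O(1)=\theta DL+O(1).$$

Together with (8) and (2), this gives (5). The statement on $\mathrm{RTE}_1$ follows from (a).

For (d), $\mu_\Sigma$ is a normalized restriction of the flux, so it has bounded density. Apply the ergodic theorem to the finitely many dyadic cubes that meet $\Sigma$ and have side in $[\varepsilon,2\varepsilon)$. For $N\ge N_0(\varepsilon)$, each of them contains $O(N\varepsilon^D)$ crossings. Thus every crossing has $O(N\varepsilon^D)$ neighbors, and $w_j=O(N\varepsilon^D)$. Since $W/N\ge cN\varepsilon^D$, no line is crowded when $K$ is large. Also $c\varepsilon^D\le W/N^2\le\mathrm{RR}=O(\varepsilon^D)$. Equation (6) now follows from (5) and (F2). ∎

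Equation (6) says that the RTE of the chaotic sea attains Kac's bound to leading order. The leading term does not involve the size of the Lyapunov exponents. In the estimate of Ref. [8], where the entropy is divided by the shortest return time, the dependence on the exponents must therefore come from the denominator.

The length required in Theorem 1 is optimal in its exponent. Both entropies are at most $\log N$, so neither can reach $(D-o(1))L$ when $N\le\varepsilon^{-D+\eta}$. This is consistent with the failure of the RTE at the smallest threshold used for the four-dimensional section in Ref. [10]. There $\varepsilon$ is one hundredth of the standard deviation, so $\varepsilon^{-D}$ is of order $10^8$ in these units, whereas $N=10^4$.

Equation (5) describes the intermediate values. On an orbit with $2k=D$, a deficit of order $L$ can come only from crowded lines, and it equals $(1-\theta)(DL-\mathrm{RTE}_{\rm c})+o(L)$. Trapping produces such lines efficiently. For $D=2$, consider an episode of $n$ moving crossings within $\varepsilon$ of a fixed smooth curve. These occupy $O(1/\varepsilon)$ cells, so the count in Proposition 1 gives at least $cn^2\varepsilon-n$ white lines. An evenly spread orbit has only $O(N^2\varepsilon^2)$ lines. An episode lasting a fraction of order $\sqrt\varepsilon$ of the series can thus compete with all the rest. By part (c), $\mathrm{RTE}_1$ is free of this effect to leading order.

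## V. Diversity of the recurrence times

We now prove Theorem 2. It suffices to fix $\beta$, $\eta$ and a component $\mu$ with $k\ge1$ satisfying (F1), and to prove the assertion for $\mu$-almost every $z$.

The idea is as follows. Describing an orbit costs $h$ per unit time. Knowing one of its points to precision $\varepsilon$ saves $kL$ in describing the future of that point, and $kL$ in describing its past. A recurrence provides this knowledge at the price $\log|\Lambda|\le(2k-\eta)L$. Many such recurrences would bring the cost below $h$.

### A. Descriptions and coverings

A *description* is a finite sequence of choices. Each is made from a finite list, and the earlier choices determine this list and when to stop. The *cost* is the sum of the logarithms of the sizes of the lists. At most $e^\Psi$ descriptions have cost at most $\Psi$. Indeed, if all choices are made uniformly at random, each such description occurs with probability at least $e^{-\Psi}$.

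For a time step $\Delta$, put $g=\varphi^\Delta$. For $b\in\{0,a\}$ define the continuous functions

$$\psi_b^\pm(y)=\sum_{i=1}^{D+1}\max\big\{0,\ \log\sigma_i^\pm(y)-b\Delta\big\},$$

where $\sigma_i^\pm(y)$ are the singular values of the derivative of $g^{\pm1}$ at $y$. By Oseledets' theorem and bounded convergence,

$$\lim_{\Delta\to\infty}\frac1\Delta\int\psi_b^\pm\,d\mu=h-kb. \tag{9}$$

**Lemma 1.** *There is a constant $C_1$, depending only on $D$, such that the following holds for every $\Delta$ and all sufficiently small $r_0$. If $r'=re^{b\Delta}\le r_0$, the image under $g^{\pm1}$ of the ball of radius $r$ about any $p\in M$ is covered by a list of balls of radius $r'$. The logarithm of the size of this list is at most $\psi_b^\pm(y)+C_1$, for every $y$ within $2r_0$ of $p$.*

*Proof.* Use normal coordinates at $p$ and at $g^{\pm1}p$. For small $r_0$, the image lies within $r$ of an ellipsoid with semiaxes $r\sigma_i^\pm(p)$. It is therefore contained in a box with sides $4r'\max\{1,\sigma_i^\pm(p)e^{-b\Delta}\}$. This box is covered by at most $(5\sqrt{D+1})^{D+1}e^{\psi_b^\pm(p)}$ cubes of side $r'/\sqrt{D+1}$, each of which lies in a ball of radius $r'$ in $M$. Finally, $\psi_b^\pm$ varies by at most $1$ over distances $2r_0$ when $r_0$ is small. ∎

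We fix one such list for each $p$, $r$, $b$ and sign.

### B. Choice of the constants

Take a compact $\Sigma_0\subset\Sigma$ with $\mu_\Sigma(\Sigma_0)>1-\beta/4$, and a compact neighborhood $\Sigma_1$ of it in $\Sigma$. By transversality, successive visits of an orbit to $\Sigma_1$ are separated by at least some time $u_0>0$. There is also $A_0\ge1$ such that, for small $\varepsilon$, the conditions $x\in\Sigma_0$ and $\|x-x'\|\le2\varepsilon$ imply $x'\in\Sigma_1$ and $\operatorname{dist}(x,x')\le A_0\varepsilon$. Put

$$c_0=\frac{\beta\nu u_0}{200},\qquad\gamma=\frac{c_0\eta a}{30},$$

and fix an integer $B\ge\max\{3,\ 1/c_0,\ 2(D+1)a/\gamma\}$. Then choose, in this order:

1. $\delta$ such that (1) holds.
2. $\Delta$ such that $g$ is ergodic, $C_1\le\gamma\Delta$, and the four averages in (9) are within $\gamma$ of their limits.
3. $r_0$ as in Lemma 1, with $r_0\le 1$ and $4r_0e^{\kappa\Delta}\le\delta$.
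4. $\zeta\le r_0/\kappa$ such that $\Delta/\zeta$ is an integer.

Given $\varepsilon$, let $m$ be the integer with $e^{-m-1}<A_0\varepsilon\le e^{-m}$. Let $q=q(m)$ be the largest integer with $2e^{\kappa\Delta-m}e^{a\Delta q}\le r_0$, and set $T=Bq$. Then

$$m-O(1)\le a\Delta q\le m. \tag{10}$$

Let $G$ be the set of $y\in M$ such that, for all $m\ge m_1$,

$$\sum_{i=0}^{q-1}\big[\psi_a^+(g^iy)+\psi_a^-(g^{-i}y)\big]-\sum_{i=-q}^{q}\psi_0^+(g^iy)\le-2q\Delta(ka-3\gamma), \tag{11}$$

$$\operatorname{dist}(\varphi^uy,y)>e^{\kappa\Delta-m}\quad\text{for }u_0\le u\le3T\Delta. \tag{12}$$

The left side of (11), divided by $2q\Delta$, converges almost everywhere to a limit at most $-ka+2\gamma$. Condition (12) holds almost everywhere for large $m$ by Lemma 2 of Appendix A, since $3T\Delta\le3Bm/a$. Hence $\mu(G)\to1$ as $m_1\to\infty$.

Write $z_s=g^sz$, $s(j)=\lfloor t_j/\Delta\rfloor$ and $S=s(N)+1$. The number of crossings during one step is integrable. We can therefore fix $m_1$ so that the indices $j$ with $z_{s(j)}\notin G$ have limiting frequency below $\beta/4$. Call $j$ *good* if $x_j\in\Sigma_0$ and $z_{s(j)}\in G$. For almost every $z$ and all large $N$, at most $\beta N/2$ of the indices $j\le N$ are not good, and

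$$\tfrac12\nu S\Delta\le N\le2\nu S\Delta,\qquad\sum_{s=0}^{S-1}\psi_0^+(z_s)\le(h+2\gamma)S\Delta. \tag{13}$$

### C. Selection of recurrences

Suppose that (7) fails for such a $z$, for a small $\varepsilon$ and some $N$ and $\Lambda\subset\{1,\dots,N\}$. The crossings are distinct, so $N$ is large when $\varepsilon$ is small, and the estimates above apply.

At least $\beta\nu S\Delta/4$ good indices $j$ have a *partner* $j'=j+n\le N$, with $n\in\Lambda$ and $\operatorname{dist}(x_j,x_{j'})\le e^{-m}$. After the time $t_{j'}-t_j\ge u_0$, the point $z_{s(j)}$ returns within $e^{\kappa\Delta-m}$ of itself. By (12),

$$s(j')\ge s(j)+3T,\qquad\text{and in particular }S>3T. \tag{14}$$

The *window* of $j$ is $\{s(j)-q,\dots,s(j)+q\}$. For large $m$, it meets the windows of at most $(4q+1)\Delta/u_0+1\le5q\Delta/u_0$ good indices. A greedy choice thus yields $J_0$ of these indices with disjoint windows, where

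$$J_0\ge\frac{\beta\nu u_0S}{20q}=\frac{10c_0S}{q}\ge10 .$$

Discard those, at most two, whose windows leave $\{0,\dots,S-1\}$.

Cut $\{0,\dots,S-1\}$ into consecutive blocks of length $T$, the last possibly shorter. Mark each block independently with probability $1/2$. Keep $j$ if the block containing $s(j')$ is marked and no block meeting the window of $j$ is marked. A window meets at most two blocks, and by (14) neither contains $s(j')$. So each $j$ is kept with probability at least $1/8$. For some marking, the number $J$ of kept indices is at least $(J_0-2)/8\ge J_0/10$. Thus

$$\frac{c_0S}{q}\le J\le\frac{S}{2q}. \tag{15}$$

The kept windows are disjoint from each other and from the marked blocks, while all partners lie in marked blocks.

### D. Description of the orbit

For given $m$ and $S$, we describe points $p_0,\dots,p_{S-1}$ with

$$\operatorname{dist}(p_s,z_s)\le2r_0. \tag{16}$$

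Below, $o(S)$ refers to $m\to\infty$, uniformly in $S>3T$. We use the fact that a set of $O(S)$ elements has $e^{o(S)}$ subsets of size at most a given $o(S)$.

*Step 1: indices and times.* Specify $N$, the marking and the set of kept indices. By (13) and (15), this costs $o(S)$.

Next we specify a set of lags $\Lambda'\supset\Lambda$ with $|\Lambda'|\le e^{(2k-\eta/2)m}$. If $N\le e^{(2k-\eta/2)m}$, take $\Lambda'=\{1,\dots,N\}$, at no cost. Otherwise take $\Lambda'=\Lambda$. For large $m$ we then have $|\Lambda|\le e^{(2k-3\eta/4)m}\le e^{-\eta m/4}N$, so specifying $\Lambda$ costs $o(S)$. Now give the lag $j'-j\in\Lambda'$ of each kept index, at total cost at most

$$J(2k-\eta/2)m. \tag{17}$$

The kept indices and their partners are now known. For each of them, specify the crossing time rounded down to a multiple of $\zeta$, denoted $\tilde t_j$. Listed in order of the index, these times form a nondecreasing sequence of at most $S/q$ terms from a set of size $S\Delta/\zeta$. This costs $o(S)$, and it determines all the $s(j)$ and $s(j')$.

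*Step 2: marked blocks.* In each marked block, choose a ball of radius $e^{-m}$ containing the first $z_s$, from a fixed cover of $M$. This costs $(D+1)m+O(1)$. Follow the orbit to the end of the block using Lemma 1 with $b=0$. The centers $p_s$ satisfy $\operatorname{dist}(p_s,z_s)\le e^{-m}$, and the step from $s$ to $s+1$ costs at most $\psi_0^+(z_s)+C_1$.

There are at most $4S/(3T)$ blocks. By (10), each initial choice costs at most $\frac32(D+1)a\Delta q$ for large $m$. Together, the initial choices cost at most $2(D+1)aS\Delta/B\le\gamma S\Delta$.

*Step 3: windows.* Let $j$ be kept, and write $s=s(j)$ and $s'=s(j')$. The point $p_{s'}$ is known from Step 2. With no further choice, define

$$p_s=\varphi^w(p_{s'}),\qquad w=(\tilde t_{j'}-s'\Delta)-(\tilde t_j-s\Delta).$$

Put $w'=w+s'\Delta-t_{j'}$ and $v=(t_j-\tilde t_j)-(t_{j'}-\tilde t_{j'})$. Then $|w|\le\Delta$, $|w'|\le\Delta$, $|v|\le\zeta$, and

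$$\varphi^w(z_{s'})=\varphi^{w'}(x_{j'}),\qquad\varphi^{w'}(x_j)=\varphi^v(z_s).$$

Since $\operatorname{dist}(p_{s'},z_{s'})$ and $\operatorname{dist}(x_{j'},x_j)$ are both at most $e^{-m}$,

$$\operatorname{dist}(p_s,\varphi^vz_s)\le2e^{\kappa\Delta-m}.$$

Follow the orbit of $\varphi^vz_s$ for $q$ steps forward and $q$ steps backward, using Lemma 1 with $b=a$. By the definition of $q$, the radii never exceed $r_0$. The shift $\varphi^v$ moves points by at most $\kappa\zeta\le r_0$, so (16) holds throughout the window. By (11), applied to $z_s\in G$, the window costs at most

$$\sum_{i=-q}^{q}\big[\psi_0^+(z_{s+i})+C_1\big]-2q\Delta(ka-3\gamma). \tag{18}$$

*Step 4: the remaining times.* These form $O(S/q)$ intervals. Start each with a ball of radius $r_0$ from a fixed cover of $M$, at total cost $o(S)$. Continue with Lemma 1 and $b=0$. The step from $s$ to $s+1$ again costs at most $\psi_0^+(z_s)+C_1$.

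### E. The total cost

Each term $\psi_0^+(z_s)+C_1$ is nonnegative and occurs at most once in Steps 2–4. By (13), these terms add up to at most $(h+3\gamma)S\Delta$. The terms $6q\Delta\gamma$ in (18) add up to at most $3\gamma S\Delta$, by (15). The initial choices of Step 2 contribute at most $\gamma S\Delta$, and for large $m$ so do all the $o(S)$ terms together. Including (17), the total cost $\Psi$ satisfies

$$\Psi\le(h+8\gamma)S\Delta-J\big[2ka\Delta q-(2k-\eta/2)m\big].$$

By (10), the bracket is at least $\eta a\Delta q/3$ for large $m$. By (15), the subtracted term is then at least $c_0\eta aS\Delta/3=10\gamma S\Delta$. Therefore

$$\Psi\le(h-2\gamma)S\Delta. \tag{19}$$

For given $m$ and $S$, the lists used above depend only on earlier choices, and not otherwise on $z$. Let $E_{m,S}$ be the set of $z$ that satisfy (16) for some description obeying (19). There are at most $e^{(h-2\gamma)S\Delta}$ such descriptions. Two orbits with the same description stay within $4r_0e^{\kappa\Delta}\le\delta$ of each other during $[0,S\Delta]$.

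Let $Y_{U_0}$ be the set where the upper bound in (1) holds for all $U\ge U_0$. For $S\Delta\ge U_0$,

$$\mu(E_{m,S}\cap Y_{U_0})\le e^{(h-2\gamma)S\Delta}\,e^{-(h-\gamma)S\Delta}=e^{-\gamma S\Delta}.$$

Since $T$ grows linearly with $m$, this is summable over all large $m$ and all $S>3T$. The sets $Y_{U_0}$ exhaust a set of full measure. By the Borel–Cantelli lemma, almost every $z$ belongs to only finitely many of these $E_{m,S}$. A failure of (7) for arbitrarily small $\varepsilon$ would place $z$ in infinitely many of them. This proves Theorem 2. ∎

## VI. Regular motion and more degrees of freedom

We call an orbit *regular* if its crossings lie on a finite union of smooth $d$-tori on which the return map is smoothly conjugate to a nonzero translation of $\mathbb T^d\times\mathbb Z_p$. This is the usual situation on invariant curves and island chains. Proposition 1 then applies with $f=0$, so both entropies stay bounded for $N\ge C\varepsilon^{-d}$. For $d=1$ this is what Slater's three-gap theorem [24] suggests. For $d\ge2$, the number of distinct return times is in general unbounded [25].

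Thus $\mathrm{RTE}_1/L$ tends to $0$ on regular orbits, while its lower limit is at least $2$ on almost every chaotic one. Any fixed value in between separates the two classes.

**Corollary.** *Let $\varepsilon\to0$ with $N\varepsilon^D\to\infty$, and consider the test*

$$\mathrm{RTE}_1>\log(1/\varepsilon). \tag{20}$$

*For any number of degrees of freedom, almost every chaotic orbit eventually passes the test, and every regular orbit eventually fails it. For two degrees of freedom the same is true of the test $\mathrm{RTE}>\log(1/\varepsilon)$, provided that $N$ is sufficiently large for each $\varepsilon$.*

If almost every orbit is either regular or chaotic, bounded convergence shows that the proportion of orbits passing (20) tends to the proportion with a positive Lyapunov exponent. This is a rigorous counterpart of the agreement with the smaller alignment index observed in Ref. [10].

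With three or more degrees of freedom, an orbit can have $0<2k<D$. The coefficient $2k$ in Theorem 1(a) cannot then be improved. To see this, take the product of $k$ cat maps with the shear

$$(\vartheta,I)\mapsto(\vartheta+I,I)\quad\text{on }\mathbb T^d\times\mathbb T^d,$$

so that $D=2k+2d$. This symplectic map is the return map of a Hamiltonian flow on the product of its mapping torus with $\mathbb R$, the Hamiltonian being the real coordinate. We take for $\Sigma$ one fiber of an energy surface, cut open into a cube. For $I_0\neq0$, Proposition 1 applies to $X=\{I=I_0\}$ with $\pi=\vartheta$ and $f=2k$. Together with Theorem 1(a), it gives

$$\mathrm{RTE}_1=(2k+o(1))\log(1/\varepsilon)$$

for almost every orbit. Hence the lower bound is attained for every $k$ and $D$. On the same orbits, Theorem 2 shows that about $\varepsilon^{-2k}$ lags are needed and Proposition 1 shows that the entropy is no larger than this number suggests, although the orbit fills a set of dimension $2k+d$.

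## VII. Conclusions

We have proved that the recurrence time entropy of a Hamiltonian flow grows logarithmically as the threshold shrinks. When all nontrivial Lyapunov exponents are nonzero, the coefficient is the dimension of the section. For series as short as $C\varepsilon^{-D}$, the only leading correction comes from crowded lines and is given by (5). The first-return entropy needs no such correction. Its coefficient is at least the number of nonzero exponents, which leads to the system-independent test (20). None of this requires a rate of mixing, so it holds however sticky the islands are.

The results have definite limits. They are asymptotic, and the proof gives no numerical value for $\varepsilon_0$ or $N_0(\varepsilon)$, both of which depend on the orbit. For $0<2k<D$ we obtain bounds on the coefficient, but no general formula. The theorems apply to almost every chaotic orbit of a given system, and they do not show that such orbits occupy positive volume in the Hénon–Heiles model. Smooth area-preserving maps with chaos on a set of positive area are, however, known to exist arbitrarily close to the identity [26]. Finally, the algebraic and exponential laws found in Ref. [10] for the durations of low- and high-entropy episodes are not addressed here.

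## Appendix A: Absence of short returns

Lower bounds on return times in terms of entropy are known for maps [13, 27]. We prove the version for flows used in (12).

**Lemma 2.** *Let $\mu$ be an ergodic component with $h>0$ satisfying (F1), and let $u_0,C>0$. For $\mu$-almost every $y$ and all large integers $m$,*

$$\operatorname{dist}(\varphi^uy,y)>e^{-m}\quad\text{for all }u\in[u_0,Cm].$$

*Proof.* Put $V=m/(2\kappa)$ and $\gamma=\min\{h/2,\ h/(16\kappa C)\}$, and take $\delta$ so small that (1) holds for $\delta$ and $\delta/8$. For $A\ge1$, let $Y$ be the set of $y$ such that, for all $U\ge0$,

$$\mu(B_U(y,\delta/8))\ge A^{-1}e^{-(h+\gamma)U},\qquad\mu(B_U(y,\delta))\le Ae^{-(h-\gamma)U}.$$

As $A\to\infty$, these sets exhaust a set of full measure.

Consider a maximal family of points of $Y$ whose orbits pairwise separate by more than $\delta/4$ during $[0,U]$. Their sets $B_U(\cdot,\delta/8)$ are disjoint. Hence $Y$ splits into at most $Ae^{(h+\gamma)U}$ classes, within each of which orbits stay $\delta/2$-close during $[0,U]$.

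Cover $[u_0,Cm]$ by $O(m^3)$ intervals $[U,U+m^{-2}]$ with $u_0\le U\le Cm$. Suppose that $y\in Y$ satisfies $\operatorname{dist}(\varphi^uy,y)\le e^{-m}$ for some $u$ in one such interval. Then

$$\operatorname{dist}(\varphi^{s+U}y,\varphi^sy)\le e^{-m/2}+\kappa m^{-2}\qquad(0\le s\le V).$$

Any $s\in[0,U+V]$ is reduced to a remainder $r\in[0,U)$ by subtracting $U$ at most $1+V/u_0$ times. For large $m$, it follows that

$$\operatorname{dist}(\varphi^sy,\varphi^ry)\le(1+V/u_0)\big(e^{-m/2}+\kappa m^{-2}\big)\le\delta/4 .$$

Two such points in the same class therefore stay $\delta$-close during $[0,U+V]$. The set of all such $y$ has measure at most

$$A^2e^{(h+\gamma)U-(h-\gamma)(U+V)}\le A^2e^{2\gamma Cm-hm/(4\kappa)}\le A^2e^{-hm/(8\kappa)}.$$

The sum over the $O(m^3)$ intervals and over $m$ converges, and the Borel–Cantelli lemma finishes the proof. ∎

To obtain (12), apply the lemma with $C=4B/a$ and with $m-\lceil\kappa\Delta\rceil$ in place of $m$.
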